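\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Differences between zeta zeros]{A short proof of the Ford--Zaharescu formula for differences between zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Zaharescu proved an unconditional asymptotic formula for the
irregularity in the unnormalized differences between ordinates of zeros of the
Riemann zeta function. We give a short proof. The ordinates are compared with a
trigonometric polynomial whose autocorrelation is the main term, and one
elementary inequality handles both the high frequencies and the zeros off the
critical line. The error term improves from $O(T/(\log T)^{1/3})$ to
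$O(T/\log T)$. The argument also gives their theorem for pairs of $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Montgomery \cite{Mo} discovered that the differences between ordinates of zeros
of $\zeta(s)$, measured in units of the mean spacing, appear to obey a law from
random matrix theory. If the differences are not rescaled, arithmetic becomes
visible: those close to the ordinate of a low zero, such as $14.13\ldots$, are
slightly scarcer than their neighbors. Bogomolny and Keating \cite{BK} predicted
this effect, and P\'erez-Marco \cite{PM} documented it numerically. Conrey and
Snaith \cite{CS} derived a formula for it from the ratios conjecture, and Rodgers
\cite{Ro} proved one for band-limited test functions under the Riemann
Hypothesis. Ford and Zaharescu \cite{FZ} then obtained an unconditional formula.
Their method has since been carried over to linear forms in three or more
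ordinates \cite{Iu,II}.

The purpose of this note is to give a simpler proof of the theorem of Ford and
Zaharescu. Write $\hat h(\xi)=\int h(x)e^{-2\pi ix\xi}\,dx$, and let $\HH$
consist of the continuous integrable functions $h$ on $\RR$ with
\[
\int h=0,\qquad \int|xh(x)|\,dx<\infty,\qquad
\hat h'(\xi)\ll|\xi|^{-5}\quad(|\xi|\ge1).
\]
(Continuity is tacit in \cite{FZ}.) Those $h\in\HH$ which vanish near $0$ form
the subclass $\HH_0$. Let $K(s)$ be the analytic continuation of
$\sum_n\Lambda^2(n)n^{-s}$ to $\Re s\ge1$, $s\ne1$. Nontrivial zeros are written
$\rho=\beta+i\g$ and are counted with multiplicity.

\begin{thm}\label{main}
If $h\in\HH_0$ and $T\ge2$, then
\[
\sum_{0<\g,\g'\le T}h(\g-\g')
=\frac{T}{4\pi^2}\int_{-\infty}^\infty h(t)\big(K(1+it)+K(1-it)\big)\,dt
+O_h\Big(\frac{T}{\log T}\Big).
\]
\end{thm}

\textbf{Remarks.} (i) This is \cite[Theorem 1]{FZ}, where the error term is
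$O(T/(\log T)^{1/3})$. The arXiv text of \cite{FZ} has $T/2\pi$ in front of the
integral. That is a slip: the factor $1/2\pi$ from $d\xi=du/2\pi$ is lost in its
equation (4.10). Once the factor is restored, the argument there gives the
constant above. This is also the constant in Rodgers's formula, and in the
theorem as it is quoted in \cite[Theorem 1.1]{II}.

(ii) The proof in \cite{FZ} quotes a uniform version of Landau's formula, and
extracts the main term from a Fej\'er integral around each point $\log n$. Its
longest step bounds the effect of zeros off the critical line, by dividing the
pairs of zeros into four classes and exhibiting cancellation in a Taylor
expansion. High frequencies need a further argument. Here the main term comes
from multiplying out a trigonometric polynomial, and the link between zeros and
primes is proved directly from partial fractions. The four classes and the
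argument for high frequencies are both replaced by Lemma \ref{mean}, whose proof
is one display. The deepest result we quote is Selberg's density theorem, which
\cite{FZ} also uses.

(iii) From \cite{FZ} we keep the use of Fourier inversion, the comparison of
$e^{i\g u}$ with $e^{(\rho-1/2)u}$ through the symmetry and density of the zeros
(see also \cite{FZ1}), and the final passage to the line $\Re s=1$. Lemma
\ref{landau} is a variant of Landau's formula \cite{La}, which was made uniform
in \cite{Go,FZ1,FSZ}. The completion of integrals in its proof follows Montgomery
\cite{Mo}. Lemma \ref{mean} is a weak form of Gallagher's lemma \cite{Ga}. The
idea of comparing the zeros with a short sum over primes in mean square is
Selberg's \cite{S1}. His approximation to the primitive of
$\arg\zeta(\frac12+it)$ is a close relative of \eqref{R} below, but we do not
use it.

\medskip

The proof applies equally to other $L$-functions. A Dirichlet series
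$F(s)=\sum a_F(n)n^{-s}$ belongs to the Selberg class \cite{S2,KP} if
$a_F(n)\ll_\varepsilon n^\varepsilon$; some $(s-1)^mF(s)$ is entire of finite
order; a function
\[
\Phi(s)=q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)\,F(s)
\qquad(q,\lambda_j>0,\ \Re\mu_j\ge0)
\]
satisfies $\Phi(s)=\epsilon\,\overline{\Phi(1-\bar s)}$ with $|\epsilon|=1$; and
$F$ has an Euler product, with $-F'/F(s)=\sum\Lambda_F(n)n^{-s}$, where
$\Lambda_F$ is supported on prime powers and $\Lambda_F(n)\ll n^\theta$ for some
$\theta<\frac12$. Its nontrivial zeros are those with $0<\beta<1$, and
$N_F(\sigma,T)$ counts the ones with $\beta\ge\sigma$ and $0<\g\le T$. As in
\cite{FZ}, write $F\in\mathcal S^*$ if in addition, for some $A,B>0$,
\begin{equation}\label{star}
\sum_{n\le x}\frac{|\Lambda_F(n)|^2}{n}\ll\log^2x,\qquad
N_F(\tfrac12+\eta,T)\ll T^{1-A\eta}(\log T)^B
\qquad(x,T\ge2,\ \eta\ge0).
\end{equation}

\begin{thm}\label{general}
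Let $F,G\in\mathcal S^*$, and assume that
$K_{F,G}(s)=\sum_n\Lambda_F(n)\overline{\Lambda_G(n)}n^{-s}$ continues
analytically to $\Re s\ge1$, $s\ne1$. Let $h\in\HH$ have compact support, and
assume either that $h\in\HH_0$ or that $K_{F,G}$ is analytic at $1$. Then for
$T\ge3$, with $\g$ and $\g'$ running over the ordinates of the nontrivial zeros
of $F$ and $G$ respectively,
\[
\sum_{0<\g,\g'\le T}h(\g-\g')
=\frac{T}{2\pi^2}\int_{-\infty}^\infty h(t)\,\Re K_{F,G}(1+it)\,dt
+O_{h,F,G}\Big(\frac{T(\log\log T)^3}{\log T}\Big).
\]
The factor $(\log\log T)^3$ can be omitted if both functions satisfy
\eqref{star} with $B=1$.
\end{thm}

This is \cite[Theorem 2]{FZ}, with a smaller error term and the same correction
of the constant.

\section{Sums over zeros and sums over primes}

Since $h$ is bounded, we may assume that $T$ is large. Put
\[
L=\log T,\qquad X=T^{1/10},\qquad \delta=\beta-\tfrac12 .
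\]
We need the following standard facts. By Mertens's estimate and
\cite[Theorem 9.2]{Ti},
\begin{gather}
\Lambda(n)\ll\sqrt n,\qquad \sum_{n\le x}\frac{\Lambda^2(n)}{n}\ll\log^2x,
\label{mertens}\\
\#\{\rho:|\g-t|\le1\}\ll\log(|t|+2).\label{count}
\end{gather}
In particular $O(TL)$ zeros have $0<\g\le T$. Differentiating the partial
fraction expansion of $\zeta'/\zeta$ \cite[\S12]{Da} gives
\begin{equation}\label{partial}
\sum_{n}\frac{\Lambda(n)\log n}{n^{2+it}}
=-\sum_\rho\frac1{(2+it-\rho)^2}+O\Big(\frac1{1+|t|}\Big),
\end{equation}
where the error term accounts for the pole and the trivial zeros. Selberg's
density theorem \cite[Theorem 9.19(C)]{Ti} states that
\begin{equation}\label{density}
N_\zeta(\tfrac12+\eta,T)\ll TLe^{-\eta L/4}\qquad(\eta\ge0).
\end{equation}
Lastly, $\zeta(1+it)\ne0$, and $\zeta'/\zeta(\sigma+it)\ll\log|t|$ for
$\sigma\ge1-c/\log|t|$ and large $|t|$ \cite[\S3.11]{Ti}. The Dirichlet series of
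$K-(\zeta'/\zeta)'$ converges absolutely for $\sigma>\frac12$, so Cauchy's
estimate yields
\begin{equation}\label{Kbound}
K(\sigma+it)\ll_\varepsilon1+|t|\qquad(1\le\sigma\le2,\ |t|\ge\varepsilon>0).
\end{equation}

Our model for the fluctuating part of the density of the ordinates is
\[
P(t)=-\frac1\pi\,\Re\sum_{n\le X}\frac{\Lambda(n)}{n^{1/2+it}}
\quad(0\le t\le T),\qquad P(t)=0\quad\text{otherwise}.
\]
We shall show that the three functions
\[
Q(u)=\sum_{0<\g\le T}e^{i\g u},\qquad
Z(u)=\sum_{0<\g\le T}e^{(\delta+i\g)u},\qquad
M(u)=\int_\RR P(t)e^{itu}\,dt
\]
are close to one another, beginning with the last two.

\begin{lem}\label{landau}
For $0<u\le L/20$ we have $Z(u)-M(u)\ll X^2/u$.
\end{lem}

\begin{proof}
Let $E(x)=\int_0^Te^{itx}\,dt$ and $\phi(u)=ue^{-3u/2}$. Then $|xE(x)|\le2$, and
$|\phi|,|\phi'|\le1$ on $[0,\infty)$.

Multiply \eqref{partial} by $e^{itu}$ and integrate termwise over $[0,T]$. For
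the zeros with $0<\g\le T$ extend the integral to $\RR$, and discard the other
zeros. Since $|2+it-\rho|^2\ge1+(t-\g)^2$, an ordinate whose distance from
$\{0,T\}$ lies in $[j-1,j)$ causes an error $O(\min(1/j,T/j^2))$. By
\eqref{count} there are $O(\log(T+j))$ such ordinates, so the total error is
$O(L^2)$. The completed integrals are
\[
\int_\RR\frac{e^{itu}\,dt}{(2+it-\rho)^2}=2\pi ue^{(\rho-2)u}
=2\pi\phi(u)e^{(\delta+i\g)u}.
\]
This proves the first of the following formulas, and the second is the
definition of $M$:
\begin{align*}
-2\pi\phi(u)Z(u)&=\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,
 \phi(\log n)E(u-\log n)+O(L^2),\\
-2\pi\phi(u)M(u)&=\sum_{2\le n\le X}\frac{\Lambda(n)}{\sqrt n}\,
 \phi(u)\big(E(u-\log n)+E(u+\log n)\big).
\end{align*}
The terms with $n>X$ have $\log n-u\ge1$, and so contribute
$O(\sum\Lambda(n)n^{-2}\log n)=O(1)$. For $n\le X$, corresponding terms of the
two sums differ by $O(1)$, because $E(u+\log n)\ll1$ and
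\[
\big|(\phi(u)-\phi(\log n))E(u-\log n)\big|\le2 .
\]
Hence $\phi(u)(Z(u)-M(u))\ll X$, and it remains to note that $e^{3u/2}\le X$.
\end{proof}

The main term of Theorem \ref{main} will come from the autocorrelation
$C(v)=\int_\RR P(t+v)P(t)\,dt$. For upper bounds we use the Gaussian integral
\begin{equation}\label{gauss}
\int_\RR e^{-u^2/V^2}e^{ivu}\,du=\sqrt\pi\,Ve^{-V^2v^2/4}.
\end{equation}

\begin{lem}\label{model}
For real $v$ and $V\ge1$,
\begin{gather}
C(v)=\frac{T}{2\pi^2}\,\Re\sum_{n\le X}\frac{\Lambda^2(n)}{n^{1+iv}}
+O\big((1+|v|)X^3\big),\label{C}\\
\int_0^V|M(u)|^2\,du\ll T\min(V,L)^2.\label{M}
\end{gather}
\end{lem}

\begin{proof}
The product $P(t+v)P(t)$ vanishes outside an interval of length
$\max(T-|v|,0)=T+O(|v|)$. On that interval it is a linear combination of
exponentials $e^{i\omega t}$, where $\omega=\pm\log m\pm\log n$ and
$2\le m,n\le X$. The moduli of the coefficients have sum $O(X^2)$. The terms with
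$\omega=0$ add up to $\frac1{2\pi^2}\Re\sum_{n\le X}\Lambda^2(n)n^{-1-iv}$. Every
other exponential has $|\omega|\ge1/X$, so its integral is $O(X)$. This proves
\eqref{C}.

By \eqref{gauss} and \eqref{C},
\begin{align*}
\int_\RR e^{-u^2/V^2}|M(u)|^2\,du
&=\sqrt\pi\,V\int_\RR e^{-V^2v^2/4}C(v)\,dv\\
&=\frac T\pi\sum_{n\le X}\frac{\Lambda^2(n)}{n}e^{-(\log n)^2/V^2}+O(X^3).
\end{align*}
By \eqref{mertens} the last sum is $O(L^2)$, and also $O(V^2)$ by partial
summation. This gives \eqref{M}.
\end{proof}

\section{Zeros away from the critical line}

All sums in this section are over zeros with ordinates in $(0,T]$.

\begin{lem}\label{mean}
For $V\ge1$ and arbitrary complex numbers $a_\rho$,
\[
\int_0^V\Big|\sum_\rho a_\rho e^{i\g u}\Big|^2du\ll VL\sum_\rho|a_\rho|^2 .
\]
\end{lem}

\begin{proof}
Insert the weight $e^{1-u^2/V^2}$, integrate over $\RR$, and expand the square.
By \eqref{gauss}, the inequality $2|ab|\le|a|^2+|b|^2$, and \eqref{count}, the
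left side is
\[
\ll V\sum_{\rho,\rho'}|a_\rho a_{\rho'}|e^{-(\g-\g')^2/4}
\le V\sum_\rho|a_\rho|^2\sum_{\rho'}e^{-(\g-\g')^2/4}
\ll VL\sum_\rho|a_\rho|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{off}
For $1\le V\le L/20$ we have
$\displaystyle\int_0^V|Z(u)-Q(u)|^2\,du\ll\frac{TV^5}{L^2}$.
\end{lem}

\begin{proof}
The symmetry $\rho\mapsto1-\bar\rho$ fixes $\g$ and changes the sign of $\delta$.
Therefore
\[
Z(u)-Q(u)=\sum_\rho(\cosh(\delta u)-1)e^{i\g u}
=\int_0^u\sum_\rho\delta\sinh(\delta v)e^{i\g u}\,dv .
\]
In the last sum the coefficients no longer depend on $u$. By the Cauchy--Schwarz
inequality and Lemma \ref{mean},
\[
\int_0^V|Z-Q|^2\,du
\le V\int_0^V\!\!\int_0^V\Big|\sum_\rho\delta\sinh(\delta v)e^{i\g u}\Big|^2du\,dv
\ll V^3L\sum_\rho\delta^2\sinh^2(\delta V).
\]
Now $\delta^2\sinh^2(\delta V)\le V^2\delta^4e^{|\delta|L/10}\ll
V^2L^{-4}e^{|\delta|L/8}$. By \eqref{density} and symmetry, $O(TLe^{-j/4})$ zeros
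have $j\le|\delta|L<j+1$. Thus $\sum_\rho e^{|\delta|L/8}\ll TL$, and the lemma
follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We have $\hat h(0)=0$, and $\hat h'$ is bounded. Also $\hat h$ vanishes at
infinity, so the decay of $\hat h'$ gives $\hat h(\xi)\ll\xi^{-4}$. Thus
\begin{equation}\label{hhat}
\hat h(u/2\pi)\ll\min(|u|,u^{-4}).
\end{equation}
By Fourier inversion,
\begin{equation}\label{Delta}
\Delta:=\sum_{0<\g,\g'\le T}h(\g-\g')-\int_\RR h(v)C(v)\,dv
=\frac1{2\pi}\int_\RR\hat h\Big(\frac u{2\pi}\Big)\big(|Q(u)|^2-|M(u)|^2\big)\,du .
\end{equation}
Put $R=Q-M$. We claim that for every $V\ge1$,
\begin{equation}\label{R}
\int_0^V\min(1,u)\,|R(u)|^2\,du\ll T\min\Big(\frac{V^5}{L^2},\,VL^2\Big).
\end{equation}
If $V>L/20$, the right side is $\gg TVL^2$. In this case we bound $Q$ by Lemma
\ref{mean} with $a_\rho=1$, and $M$ by \eqref{M}. If $V\le L/20$, write
$R=(Q-Z)+(Z-M)$. Lemma \ref{off} deals with $Q-Z$. For $Z-M$ we use the trivial
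bound $O(TX)$ when $u\le1/T$, and Lemma \ref{landau} otherwise:
\[
\int_0^Vu\,|Z-M|^2\,du\ll X^2+X^4\int_{1/T}^V\frac{du}u\ll X^4L\ll\frac T{L^2}.
\]
This proves \eqref{R}.

The function $|Q|^2-|M|^2$ is even, and its modulus is at most $|R|^2+2|RM|$. By
\eqref{M}, \eqref{R} and the Cauchy--Schwarz inequality,
$\int_0^V\min(1,u)|RM|\,du\ll TV^{7/2}/L$. Splitting the last integral in
\eqref{Delta} at the powers of $2$ and using \eqref{hhat}, we obtain
\begin{equation}\label{dyadic}
\Delta\ll\frac TL\sum_{V=1,2,4,\ldots}
\bigg(\min\Big(\frac VL,\frac{L^3}{V^3}\Big)+\frac1{\sqrt V}\bigg)\ll\frac TL .
\end{equation}

It remains to evaluate $\int hC$. Let $c_n=\int h(t)\cos(t\log n)\,dt$, so that
$c_n\ll(\log n)^{-4}$ by \eqref{hhat}. By \eqref{mertens}, the series
$\sum\Lambda^2(n)c_n/n$ converges absolutely, and its terms with $n>X$ contribute
$O(L^{-2})$. Since $\int(1+|v|)|h(v)|\,dv<\infty$, it follows from \eqref{C} that
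\[
\int_\RR h(v)C(v)\,dv
=\frac T{2\pi^2}\sum_{n\ge2}\frac{\Lambda^2(n)c_n}{n}+O\Big(\frac T{L^2}\Big).
\]
Finally,
\[
\sum_{n\ge2}\frac{\Lambda^2(n)c_n}{n^\sigma}
=\frac12\int_\RR h(t)\big(K(\sigma+it)+K(\sigma-it)\big)\,dt\qquad(\sigma>1).
\]
Because $h$ vanishes near $0$, the bound \eqref{Kbound} and dominated convergence
allow us to let $\sigma\to1^+$. Theorem \ref{main} follows. \qed

\section{General $L$-functions. Proof of Theorem \ref{general}}

We first check the facts about $\zeta$ that were used above. The analogue of
\eqref{mertens} holds by hypothesis. It is standard \cite{S2,KP} that
$(s(1-s))^m\Phi(s)$ is entire of order at most one, and that its zeros lie in
$0\le\beta\le1$, are invariant under $\rho\mapsto1-\bar\rho$, and satisfy
\eqref{count}. Take the second derivative of the logarithm of its Hadamard
product. Since $(\Gamma'/\Gamma)'(z)=\sum_{k\ge0}(z+k)^{-2}$, this gives
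\eqref{partial} for $F$.

Any zeros with $\beta\in\{0,1\}$ can be put into the error term of
\eqref{partial}, since there are only finitely many. Indeed, if $F(1+it_j)=0$ for
distinct real $t_1,\dots,t_J$, then for $\sigma>1$ the Cauchy--Schwarz inequality
gives
\[
\Big|\sum_j\frac{F'}F(\sigma+it_j)\Big|^2\le
\sum_{n\ge2}\frac{|\Lambda_F(n)|^2}{n^\sigma\log n}\,\cdot
\sum_{n=p^k}\frac{\log n}{n^\sigma}\Big|\sum_jn^{-it_j}\Big|^2 .
\]
As $\sigma\to1^+$, the left side is at least $(J^2+o(1))/(\sigma-1)^2$. The first
factor on the right is $O_F(1/(\sigma-1))$ by \eqref{star}, and the second is
asymptotic to $J/(\sigma-1)$ because $\zeta(1+it)\ne0$. Hence $J\ll_F1$.

Only the density estimate changes. We may assume that $F$ and $G$ satisfy
\eqref{star} with the same $A\le1$ and $B\ge1$. Let $\kappa=1$ if $B=1$, and
$\kappa=1/\log L$ otherwise, and put $Y=A\kappa L\le L$. Combining \eqref{star}
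with the trivial bound $O(TL)$, we get
\[
N_F(\tfrac12+\eta,T)\ll(TL)^{1-\kappa}\big(T^{1-A\eta}L^B\big)^\kappa
\ll TLe^{-\eta Y},
\]
and so $\sum_{0<\g\le T}e^{|\delta|Y/8}\ll TL$. The same holds for $G$.

Now define $P_F,Q_F,Z_F,M_F,R_F$ with $\Lambda_F$ and the zeros of $F$, and
likewise for $G$. Lemmas \ref{landau} and \ref{mean} and the bound \eqref{M} hold
with the same proofs, on writing $|\Lambda_F|^2$ for $\Lambda^2$ and conjugating
the coefficient of $E(u+\log n)$. The proof of \eqref{C} gives
\begin{equation}\label{CFG}
C_{F,G}(v):=\int_\RR P_F(t+v)P_G(t)\,dt
=\frac T{2\pi^2}\,\Re\sum_{n\le X}\frac{\Lambda_F(n)\overline{\Lambda_G(n)}}{n^{1+iv}}
+O\big((1+|v|)X^3\big).
\end{equation}
The proof of Lemma \ref{off} gives the bound $TL^2V^5/Y^4$ for $1\le V\le Y/20$.
So \eqref{R} holds for $R_F$ and $R_G$ with right side $TL^2\min(V^5/Y^4,V)$.

In \eqref{Delta}, replace $C$ by $C_{F,G}$ and $|Q|^2-|M|^2$ by
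\[
Q_F\overline{Q_G}-M_F\overline{M_G}
=R_F\overline{R_G}+R_F\overline{M_G}+M_F\overline{R_G},
\]
whose modulus is again even. The summation \eqref{dyadic} becomes
\[
\Delta\ll\sum_{V=1,2,4,\ldots}\bigg(TL^2\min\Big(\frac V{Y^4},\frac1{V^3}\Big)
+\frac{TL}{Y^2\sqrt V}\bigg)\ll\frac{TL^2}{Y^3}\ll\frac T{\kappa^3L},
\]
which is the stated error term. The integral $\int hC_{F,G}$ is evaluated from
\eqref{CFG} as before, using
$2|\Lambda_F\Lambda_G|\le|\Lambda_F|^2+|\Lambda_G|^2$. This time the limit
$\sigma\to1^+$ is justified because $K_{F,G}(\sigma+it)$ is continuous on the
compact set $1\le\sigma\le2$, $t\in\operatorname{supp}h$. \qed

\begin{thebibliography}{99}

\bibitem{BK} E. B. Bogomolny and J. P. Keating, \emph{Gutzwiller's trace formula
and spectral statistics: beyond the diagonal approximation}, Phys. Rev. Lett.
\textbf{77} (1996), 1472--1475.

\bibitem{CS} J. B. Conrey and N. C. Snaith, \emph{Applications of the
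$L$-functions ratios conjectures}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007),
594--646.

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, New York, 2000.

\bibitem{FSZ} K. Ford, K. Soundararajan and A. Zaharescu, \emph{On the
distribution of imaginary parts of zeros of the Riemann zeta function, II}, Math.
Ann. \textbf{343} (2009), 487--505.

\bibitem{FZ1} K. Ford and A. Zaharescu, \emph{On the distribution of imaginary
parts of zeros of the Riemann zeta function}, J. reine angew. Math. \textbf{579}
(2005), 145--158.

\bibitem{FZ} K. Ford and A. Zaharescu, \emph{Unnormalized differences between
zeros of $L$-functions}, Compos. Math. \textbf{151} (2015), 230--252;
arXiv:1305.2520.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near
$\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Go} S. M. Gonek, \emph{An explicit formula of Landau and its
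applications to the theory of the zeta-function}, Contemp. Math. \textbf{143}
(1993), 395--413.

\bibitem{Iu} E. D. Iudelevich, \emph{On a linear form in the ordinates of zeros
of the Riemann zeta function}, Math. Notes \textbf{115} (2024), 114--130.

\bibitem{II} E. D. Iudelevich and V. V. Iudelevich, \emph{Generalization of the
Ford--Zaharescu theorem}, arXiv:2508.18280.

\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{The Selberg class: a survey},
Number theory in progress, Vol. 2, de Gruyter, Berlin, 1999, 953--992.

\bibitem{La} E. Landau, \emph{\"Uber die Nullstellen der Zetafunktion}, Math.
Ann. \textbf{71} (1912), 548--564.

\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta
function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{PM} R. P\'erez-Marco, \emph{Statistics on Riemann zeros},
arXiv:1112.0346.

\bibitem{Ro} B. Rodgers, \emph{Macroscopic pair correlation of the Riemann zeroes
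for smooth test functions}, Q. J. Math. \textbf{64} (2013), 1197--1219;
arXiv:1203.3275.

\bibitem{S1} A. Selberg, \emph{Contributions to the theory of the Riemann
zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), no. 5, 89--155.

\bibitem{S2} A. Selberg, \emph{Old and new conjectures and results about a class
of Dirichlet series}, Proceedings of the Amalfi Conference on Analytic Number
Theory, Univ. Salerno, 1992, 367--385.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., revised by D. R. Heath-Brown, Clarendon Press, Oxford, 1986.

\end{thebibliography}

\end{document}
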